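\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rE}{{\rm E}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\oa}{\overline{\alpha}}

\begin{document}

\title{Weyl law for general Lévy trees using fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Laplacian on the Lévy tree of an arbitrary critical or
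sub-critical branching mechanism $\psi$ of infinite variation. We assume
neither self-similarity, nor regular variation, nor compactness. Using a
fragmentation of the tree at its nodes, we prove that the number of
eigenvalues below $\lambda$ is almost everywhere equivalent to the mass of
the tree times a deterministic function $W(\lambda)$. We compute $W$ from
$\psi$ through a second order differential equation, which in the stable
case identifies the constant in the Weyl law of Croydon and Hambly. We
deduce the upper spectral dimension of every Lévy tree and a spectral
criterion for compactness. We also give compact Lévy trees of prescribed
Hausdorff dimension whose lower spectral dimension is arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

We prove a Weyl law for the Laplacian on the Lévy trees of Le Gall and Le
Jan \cite{lglj} and Duquesne and Le Gall \cite{dlg02,dlg05}. Such a law was
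obtained by Croydon and Hambly for the Brownian tree \cite{ch08} and for the
stable trees \cite{ch10}. Their arguments rest on the exact self-similarity
of those trees, as does the central limit theorem of \cite{cch} for the
Brownian tree. A general Lévy tree may look different at different scales,
and it need not be compact. To our knowledge, no Weyl law was known beyond
the stable case. We treat here all branching mechanisms of infinite
variation. Our substitute for self-similarity is an idea of Abraham and
Delmas \cite{ad}: if the nodes of a Lévy tree are cut at a rate proportional
to their size, then the law of a fragment is an exponential tilt of the law
of the whole tree.

We describe in turn the problem, the results and the method, and then give
the plan.

\subsection{The spectrum of a Lévy tree}

A branching mechanism is a function
\begin{equation}\label{eq:psi}
\psi(\theta)=\alpha_0\theta+\beta\theta^2
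+\int_{(0,\infty)}\left(\expp{-\theta r}-1+\theta r\right)\pi(dr),
\qquad \theta\ge0,
\end{equation}
with $\alpha_0,\beta\ge 0$ and $\int (r\wedge r^2)\,\pi(dr)<\infty$. Our only
assumption is that of infinite variation, which is needed to define the tree:
$\beta>0$ or $\int_{(0,1)}r\,\pi(dr)=\infty$. We write $\N$ for the excursion
measure of the Lévy tree $T$, $\bm$ for its mass measure and $\sigma=\bm(T)$.

Viewed as an electrical network, the tree carries a Laplacian on $L^2(\bm)$,
see Kigami \cite{k}. Let $\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues
with a Dirichlet condition at the root, and let $N(\lambda)$ be the number of
those which do not exceed $\lambda$. For $\psi(\theta)=\theta^\alpha$ with
$\alpha\in(1,2]$, and $\sigma=1$, it is proved in \cite{ch08,ch10} that
\[
N(\lambda)\sim c\,\lambda^{\alpha/(2\alpha-1)}\quad\text{a.s.},
\]
with an error $O(\lambda^{1/(2\alpha-1)+\varepsilon})$ in probability. The
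constant $c$ comes from a renewal theorem and is not evaluated. The spectral
dimension $2\lim\log N(\lambda)/\log\lambda$ is thus $2d/(d+1)$, where $d$ is
the Hausdorff dimension of the tree. For a general $\psi$, the problem is to
decide whether $N(\lambda)$ has a deterministic equivalent per unit of mass,
and to find it. Heat kernel bounds based on volume growth, such as those of
\cite{c}, lose fluctuating factors and do not give a limit.

\subsection{The Weyl law}

Theorem \ref{th:weyl} gives, for every $\psi$, a deterministic non-decreasing
function $W$ such that, $\N$-a.e.,
\[
N(\lambda)\sim \sigma\, W(\lambda)\qquad\text{as }\lambda\to\infty .
\]
It comes with a non-asymptotic estimate: for all $\theta,\lambda>0$,
\[
\psi'(\theta)\,\N\left[\expp{-\psi(\theta)\sigma}
\big(N(\lambda)-\sigma W(\lambda)\big)^2\right]\le 63\,W(\lambda).
\]
Theorem \ref{th:W} identifies $W$. For $z>0$, we have
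\[
\int_{(0,\infty)}\log\left(1+\frac z\lambda\right)dW(\lambda)=\phi'(0),
\]
where $\phi$ is the unique non-negative concave solution of
\[
u\,\phi''(u)=\psi(\phi(u))-zu,\qquad \phi(0)=0 .
\]
This quantity always lies between $V(z)/2$ and $2V(z)$, where $V$ is the
inverse function of $v\mapsto v^2/\psi^{-1}(v)$.

If $\psi$ is regularly varying at infinity with index $\alpha\in(1,2]$, then
$W\sim c_\alpha V$, and $c_\alpha$ is read from the equation
$u\phi''=\phi^\alpha-u$ (Corollary \ref{cor:rv}). In general $W$ need not be
of the order of $V$, and Corollary \ref{cor:order} says exactly when it is.
The formula $2d/(d+1)$ holds for the upper spectral dimension if $d$ is the
packing dimension (Corollary \ref{cor:dim}). Its analogue for the lower
spectral dimension and the Hausdorff dimension is false (Proposition
\ref{prop:ex}). Finally, the tree is compact if and only if
$\sum_j\lambda_j^{-1}\log\lambda_j$ converges (Corollary \ref{cor:compact}).

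\subsection{The tagged fragment}

In \cite{ad}, a node of size $\Delta$ is cut before time $\theta$ with
probability $1-\expp{-\theta\Delta}$. The tagged fragment is then a Lévy tree
with mechanism $\psi(\theta+\cdot)-\psi(\theta)$, its excursion measure is
$\expp{-\psi(\theta)\sigma}\,\N$, and a special Markov property describes the
rest of the tree. We use this scheme with one change. A node on the ancestral
line of the tagged leaf is cut when a Poisson mark falls in the forest that
hangs from it. The cutting probability and the tilt are the same, but the
fragments are now full subtrees, which suits Dirichlet conditions. Poisson
marks on the leaves were used in \cite[Section 3.2]{dlg02} and by Duquesne
and Winkel \cite{dw}.

As time goes on, the fragments lose their eigenvalues below $\lambda$. We
write $N(\lambda)$ as the sum of these losses and compute its second moment
by following the tagged fragment. Removing this fragment is a perturbation of
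rank two, so successive losses are almost independent. The comparison of
counting functions is in the spirit of Kigami and Lapidus \cite{kl}. To
compute $W$, we differentiate with respect to the tilt. This gives an
analogue of the Thouless formula \cite{t}, and an equation for the Laplace
transform of a conductance, of a kind long used by physicists on Bethe
lattices \cite{aat,s}.

\subsection{Organization of the paper}

Section \ref{sec:not} defines the spectrum of a tree and recalls the spinal
decomposition of Lévy trees. The fragmentation is built in Section
\ref{sec:frag}. The Weyl law is proved in Section \ref{sec:weyl}, and the
function $W$ is computed in Section \ref{sec:W}. Section \ref{sec:dim}
relates the spectrum to the geometry of the tree.

\section{Lévy trees: notations and properties}\label{sec:not}

\subsection{The branching mechanism}

The function $\psi'$ is non-negative, increasing and concave. Infinite
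variation means that $\psi'(\infty)=\infty$. Hence $\psi''$ is
non-increasing and, for $\theta>0$,
\begin{equation}\label{eq:conc}
\psi(\theta)\le\theta\psi'(\theta)\le2\psi(\theta),\qquad
\theta\psi''(\theta)\le\psi'(\theta).
\end{equation}
In particular
\begin{equation}\label{eq:J}
J(\theta):=\int_0^\theta\sqrt{\psi''(s)}\,ds\le 2\sqrt{\theta\psi'(\theta)} .
\end{equation}
For $\lambda>0$, we define $\theta_\lambda>0$ and $V(\lambda)$ by
\[
\psi(\theta_\lambda)^2=\lambda\,\theta_\lambda,\qquad
V(\lambda)=\psi(\theta_\lambda).
\]
Thus $V$ is the inverse of $v\mapsto v^2/\psi^{-1}(v)$. We have
$V(\lambda)/\lambda=\theta_\lambda/\psi(\theta_\lambda)$ and
$V(\lambda)^3/\lambda^2=\theta_\lambda^2/\psi(\theta_\lambda)$. So
\eqref{eq:conc} gives, for $M\ge1$,
\begin{equation}\label{eq:V}
M^{2/3}\le\frac{V(M\lambda)}{V(\lambda)}\le M,
\qquad 1\le\frac{d\log\lambda}{d\log\theta_\lambda}\le3 .
\end{equation}

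\subsection{The Green operator of a tree}

By a tree we mean a separable real tree $T$ with a root $\emptyset$ and a
finite measure $\bm$ such that $\int h\,d\bm<\infty$, where $h$ is the
distance to the root. We write $\sigma(T)=\bm(T)$. Let $x\wedge y$ be the
most recent common ancestor of $x$ and $y$, $T_a$ the set of descendants of
$a$, and $\ell$ the length measure. The Green operator $K=K_T$ is the
operator on $L^2(\bm)$ with kernel $h(x\wedge y)$, that is
\begin{equation}\label{eq:K}
K=\int_T\ell(da)\;\ind_{T_a}\otimes\ind_{T_a}.
\end{equation}
It is non-negative and of trace class, with $\Tr K=\int h\,d\bm$. We denote
its positive eigenvalues, with multiplicity, by $1/\lambda_1\ge
1/\lambda_2\ge\cdots$, and we set
\[
N(T,\lambda)=\#\{j;\ \lambda_j\le\lambda\}.
\]
We drop $T$ or $\lambda$ when it is fixed. Notice that $N\le\lambda\Tr K$ and
$N\le\lambda^2\Tr K^2$.

\begin{rem}
We have $K=AA^*$, where $Af(x)$ is the integral of $f\in L^2(\ell)$ from
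$\emptyset$ to $x$. So the $\lambda_j$ are the eigenvalues on $L^2(\bm)$ of
the energy $\int|\nabla F|^2d\ell$ restricted to $\{F(\emptyset)=0\}$. On a
compact tree this is the form used in \cite{k,ch10}. Removing the boundary
condition changes $N$ by at most $1$.
\end{rem}

\begin{lem}\label{lem:det}
Let $\lambda>0$ be fixed.
\begin{itemize}
\item[(i)] If $T$ is obtained by gluing trees $G_i$ at their roots, then
$K_T=\bigoplus_i K_{G_i}$ and $N(T)=\sum_iN(G_i)$.
\item[(ii)] If $T$ is obtained by grafting trees $G_i$ on a tree $R$, then
$N(T)\ge\sum_iN(G_i)$.
\item[(iii)] If $T$ is obtained by grafting one tree $G$ on a tree $R$, then
$|N(T)-N(R)-N(G)|\le1$.
\end{itemize}
\end{lem}

\begin{proof}
Point (i) is clear. For (ii), we discard the points $a\in R$ in \eqref{eq:K}.
This gives $K_T\ge\bigoplus_iK_{G_i}$, and we apply the min-max principle.

For (iii), let $b$ be the grafting point. Let $w$ be equal to
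$h(\cdot\wedge b)$ on $R$ and to $h(b)/2$ on $G$. Comparing the kernels, we
get
\[
K_T-K_R\oplus K_G=w\otimes\ind_G+\ind_G\otimes w
=\tfrac12(w+\ind_G)^{\otimes2}-\tfrac12(w-\ind_G)^{\otimes2}.
\]
Adding a non-negative operator of rank one increases the number of
eigenvalues in $[1/\lambda,\infty)$ by $0$ or $1$. The result follows.
\end{proof}

\subsection{The spinal decomposition}

The Lévy tree is coded by an excursion $(H_t,t\in[0,\sigma])$ of the height
process under $\N$, and $\bm$ is the image of Lebesgue measure; see
\cite[Chapter 1]{dlg02} or \cite[Section 2]{ad}. It is compact if and only if
Grey's condition $\int^\infty d\theta/\psi(\theta)<\infty$ holds. We have
$\N[1-\expp{-\psi(\theta)\sigma}]=\theta$. Let $\P_r$ be the law of the
forest obtained by gluing at their roots the atoms of a Poisson measure with
intensity $r\N$, and set
\[
Q=2\beta\,\N+\int_{(0,\infty)}r\,\pi(dr)\,\P_r .
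\]

\begin{prop}[Duquesne and Le Gall]\label{prop:bismut}
Under $\N[dT]\,\bm(dx)$, the length of the segment from $\emptyset$ to $x$ is
distributed according to $\expp{-\alpha_0a}\,da$. Given this length, $T$ is
obtained by grafting on the segment, which has no mass, the atoms of a
Poisson measure with intensity $dt\,Q(dF)$.
\end{prop}

Under Grey's condition this is \cite[Theorem 4.5]{dlg05}, in the form given
in \cite[Theorem 2.1]{ad13}. That condition is not needed, as we now recall.
Let $(\rho,\eta)$ be the exploration process and its dual. By
\cite[Proposition 3.1.3]{dlg02}, under $\N[\int_0^\sigma dt\,\cdot\,]$ the
height $H_t$ is distributed according to $\expp{-\alpha_0a}da$. Given $H_t$,
the measure $\rho_t+\eta_t$ on $[0,H_t]$ is $2\beta\,dv+\sum_i
r_i\delta_{v_i}$, where the $(v_i,r_i)$ are Poisson with intensity
$dv\,r\pi(dr)$. By the Markov property at time $t$, given the past, the
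subtrees to the right of the spine are Poisson with intensity
$\rho_t(dv)\N$. By time reversal \cite[Corollary 3.1.6]{dlg02}, those to the
left are Poisson with intensity $\eta_t(dv)\N$. None of these steps uses the
continuity of $H$; see also \cite[Section 9.3]{ad}.

For $\theta>0$, we introduce the tilted measures
\[
\N^\theta=\expp{-\psi(\theta)\sigma}\,\N,\qquad
Q^\theta=\expp{-\psi(\theta)\sigma}Q
=2\beta\,\N^\theta+\int r\expp{-\theta r}\pi(dr)\,\P^\theta_r,
\]
where $\P_r^\theta$ is defined as $\P_r$ with $\N^\theta$ in place of $\N$.
Differentiating \eqref{eq:psi}, we get
\begin{equation}\label{eq:Q}
\alpha_0+Q\left[1-\expp{-\psi(\theta)\sigma}\right]=\psi'(\theta).
\end{equation}
We define a measure on trees with a tagged leaf $x$ by
\[
\rP_\theta(dT,dx)=\psi'(\theta)\,\N^\theta[dT]\,\bm(dx),
\]
and we write $\rE_\theta$ for the integral. By Proposition \ref{prop:bismut},
\eqref{eq:Q} and the exponential formula for Poisson measures, $\rP_\theta$ is
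a probability measure with the following description.

\smallskip
\noindent\textbf{Spinal construction.} Let $\sum_i\delta_{(t_i,F_i)}$ be a
Poisson measure with intensity $\ind_{\{t>0\}}dt\,Q^\theta(dF)$. Let $T^t$ be
the segment $[0,t]$, rooted at $t$, with $F_i$ grafted at $t_i$ for every
$t_i\le t$. The tagged leaf is the point $0$. Then $\rP_\theta$ is the law of
$T^\zeta$, where $\zeta$ is an independent exponential variable with
parameter $\psi'(\theta)$.
\smallskip

We say that a functional $f$ is additive if it adds up when trees are glued
at their roots.

\begin{lem}\label{lem:deriv}
Let $f\ge0$ be additive, with $\N^\theta[f]<\infty$ for all $\theta>0$. Then
$\rE_\theta[f]<\infty$ and
\[
\frac{d}{d\theta}\N^\theta[f]=-\rE_\theta[f],\qquad
\frac d{d\theta}\Big(\psi'(\theta)\N^\theta[f]\Big)
=-\psi'(\theta)\,\rE_\theta\Big[f(T)-\sum_{t_i\le\zeta}f(F_i)\Big].
\]
\end{lem}

\begin{proof}
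The first formula is the derivative of a Laplace transform. By additivity,
$Q^\theta[f]=\psi''(\theta)\N^\theta[f]$. Hence
$\psi'(\theta)\rE_\theta[\sum_{t_i\le\zeta}f(F_i)]
=\psi''(\theta)\N^\theta[f]$, and the second formula follows.
\end{proof}

We shall need a few moments. We have $\N^\theta[\sigma]=1/\psi'(\theta)$ and
$\psi'(\theta)\N^\theta[\Tr K]=\rE_\theta[\zeta]$. Since $\Tr K^2$ is the
integral of $h(x\wedge y)^2$, we also have
$\psi'(\theta)\N^\theta[\Tr K^2]
=\rE_\theta[\sum_{t_i\le\zeta}(\zeta-t_i)^2\sigma(F_i)]$. Therefore, with the
derivatives of $\psi$ evaluated at $\theta$,
\begin{equation}\label{eq:mom}
\rE_\theta[\sigma]=\frac{\psi''}{\psi'^2},\quad
\N^\theta[\Tr K]=\frac1{\psi'^2},\quad
\rE_\theta[\Tr K]=\frac{2\psi''}{\psi'^3},\quad
\N^\theta[\Tr K^2]=\frac{2\psi''}{\psi'^5}.
\end{equation}
These quantities tend to $0$ as $\theta\to\infty$. The second one shows that
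$\Tr K<\infty$ $\N$-a.e. So the spectrum is discrete even when the tree is
not compact.

\section{The fragmentation process}\label{sec:frag}

We fix $\theta>0$ and work under $\N^\theta$ or $\rP_\theta$. Given the tree,
we throw marks according to a Poisson measure on $T\times(\theta,\infty)$
with intensity $\bm(dx)\,\psi'(s)ds$. The second coordinate is the time at
which the mark appears. At time $s$, we remove from $T$ the root and the
segments that join it to the finitely many marks present. The closures of the
remaining connected components, each rooted at its lowest point, are the
\emph{fragments} at time $s$. We denote their collection by $\cg_s$.

Let $G_s$ be the fragment that contains the tagged leaf $x$. Let $R_s$ be the
rest of the tree, together with its marks up to time $s$ and the point where
$G_s$ is attached. If there is no mark, then $G_s=T$ and $R_s$ is a point.

The next Proposition plays here the part that the law of the pruned process
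and the special Markov property play in \cite{ad}.

\begin{prop}\label{prop:tag}
Let $s>\theta$. Under $\rP_\theta$, the tagged fragment $(G_s,x)$ has law
$\rP_s$ and is independent of $R_s$.
\end{prop}

We first state the consequence that will be used.

\begin{cor}\label{cor:sum}
Let $f\ge0$ vanish on trees of zero mass. For $s>\theta$, we have
\begin{align}
\psi'(\theta)\,\N^\theta\Big[\sum_{G\in\cg_s}f(G)\Big]&=\psi'(s)\,\N^s[f],
\label{eq:sum1}\\
\rE_\theta\Big[\sum_{G\in\cg_s}f(G)\Big]&=\rE_s[f]
+\psi'(s)\,\N^s[f]\,\big(\rE_\theta[\sigma]-\rE_s[\sigma]\big).
\label{eq:sum2}
\end{align}
\end{cor}

\begin{proof}
The sum is the integral of $f(G_s)/\sigma(G_s)$ with respect to $\bm(dx)$. So
the left-hand side of \eqref{eq:sum1} is
$\rE_s[f/\sigma]=\psi'(s)\N^s[f]$. The left-hand side of \eqref{eq:sum2} is
$\rE_\theta[\sigma(T)f(G_s)/\sigma(G_s)]$. We write
$\sigma(T)=\sigma(G_s)+\sigma(R_s)$, and we use the independence and
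$\rE_\theta[\sigma(R_s)]=\rE_\theta[\sigma]-\rE_s[\sigma]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tag}]
We use the spinal construction. A forest $F$ has no mark at time $s$ with
probability $\expp{-(\psi(s)-\psi(\theta))\sigma(F)}$. So the unmarked
forests form a Poisson measure with intensity $dt\,Q^s(dF)$. The marked ones
form an independent Poisson measure, whose total rate is
$\psi'(s)-\psi'(\theta)$ by \eqref{eq:Q}.

Let $\zeta_s$ be the minimum of $\zeta$ and of the position of the first
marked forest. It is exponential with parameter $\psi'(s)$, and independent
of the unmarked forests. The fragment $G_s$ is the segment $[0,\zeta_s]$ with
the unmarked forests grafted before $\zeta_s$. Its law is thus $\rP_s$.

The tree $R_s$ is determined by $\zeta-\zeta_s$ and by the forests, with
their marks, at positions $t\ge\zeta_s$, shifted by $\zeta_s$. By the lack of
memory of $\zeta$ and of Poisson measures, these data are independent of
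$\zeta_s$ and of the unmarked forests before $\zeta_s$.
\end{proof}

\begin{rem}
A node of size $\Delta$ on the spine carries a forest with law
$\P^\theta_\Delta$. This forest is marked at time $s$ with probability
$1-\expp{-(s-\theta)\Delta}$, which is the cutting rule of \cite{ad}.
\end{rem}

\section{The Weyl law}\label{sec:weyl}

For $\theta,\lambda>0$, the number of eigenvalues per unit of mass in the
tilted tree is
\[
W_\theta(\lambda)=\psi'(\theta)\,\N^\theta[N(\lambda)].
\]

\begin{theo}\label{th:weyl}
As $\theta\downarrow0$, $W_\theta(\lambda)$ increases to a finite limit
$W(\lambda)$. The function $W$ is non-decreasing and right-continuous, with
$W(0+)=0$ and $W(\infty)=\infty$. Moreover:
\begin{itemize}
\item[(i)] For all $\theta,\lambda>0$,
\[
\psi'(\theta)\,\N^\theta\left[\big(N(\lambda)-\sigma W(\lambda)\big)^2\right]
\le63\,W(\lambda).
\]
\item[(ii)] $\N$-a.e., for every $\varepsilon>0$, as $\lambda\to\infty$,
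\[
N(\lambda)=\sigma W(\lambda)+O\big(W(\lambda)^{2/3+\varepsilon}\big).
\]
\end{itemize}
\end{theo}

\begin{rem}
Point (ii) holds conditionally on $\sigma=r$ for almost every $r$ with
respect to the distribution of $\sigma$, and for every $r$ in the stable case
by scaling. In the stable case, (i) gives an error of order
$\lambda^{\alpha/(4\alpha-2)}$. This exponent is smaller than the exponent
$1/(2\alpha-1)$ of \cite{ch10} when $\alpha<2$. The mass is fixed in
\cite{ch10}, whereas it is random in (i).
\end{rem}

In Sections \ref{sec:spine} and \ref{sec:second}, $\lambda$ is fixed and we
write $g(\theta)=W_\theta(\lambda)$. By \eqref{eq:mom}, we have
$g(\theta)\le\lambda/\psi'(\theta)$. So $g$ is finite and $g(\infty)=0$.

\subsection{The eigenvalues carried by the spine}\label{sec:spine}

For a tree $T$ with a tagged leaf $x$, we set
\[
\xi(T,x)=N(T)-\sum_iN(F_i),
\]
where the $F_i$ are the forests grafted on the segment from $\emptyset$ to
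$x$. By Lemma \ref{lem:det} (ii), $\xi$ is a non-negative integer. Lemma
\ref{lem:deriv} and its proof give
\begin{equation}\label{eq:g}
g'(\theta)=-\psi'(\theta)\,\rE_\theta[\xi],\qquad
\rE_\theta[N]=g(\theta)\,\rE_\theta[\sigma]+\rE_\theta[\xi].
\end{equation}
In particular $g$ is non-increasing.

\begin{lem}\label{lem:xi}
For $\theta>0$, we have
$\rE_\theta[\xi^2]\le2\,\rE_\theta[\xi]^2+3\,\rE_\theta[\xi]$.
\end{lem}

\begin{proof}
We use the spinal construction. For $r<t$, let $\xi_{r,t}$ be the value of
$\xi$ for the segment $[r,t]$, rooted at $t$ and carrying the forests with
$r<t_i\le t$. Set $\xi_t=\xi_{0,t}$ and $\xi_0=0$. The tree $T^t$ is obtained
by grafting $T^r$ on that tree. So Lemma \ref{lem:det} gives
\begin{equation}\label{eq:sub}
\xi_r\le\xi_t\le\xi_r+\xi_{r,t}+1 .
\end{equation}
A forest grafted at the root $t$ does not change $\xi_{r,t}$. Without it, the
trace of the Green operator of the tree built on $[r,t]$ is at most
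\[
\sum_{r<t_i<t}\big(\Tr K_{F_i}+(t-r)\sigma(F_i)\big).
\]
A.s., for every $t$, this tends to $0$ as $r\uparrow t$. Hence $\xi_{r,t}=0$
for $r$ close enough to $t$.

For $k\ge1$, consider the stopping time $\tau_k=\inf\{t;\ \xi_t\ge k\}$. By
the previous observation and \eqref{eq:sub}, we have $\xi_{\tau_k}\le k$ when
$\tau_k$ is finite. Using \eqref{eq:sub} again, we get
\[
(\xi_\zeta-k)_+\le\ind_{\{\tau_k<\zeta\}}\,(\xi_{\tau_k,\zeta}+1).
\]
By the strong Markov property of the Poisson measure and the lack of memory
of $\zeta$, conditionally on $\tau_k<\zeta$, the variable
$\xi_{\tau_k,\zeta}$ is distributed as $\xi_\zeta$. Moreover $\tau_k<\zeta$
implies $\xi_\zeta\ge k$. Summing over $k$, we obtain
\[
\tfrac12\,\rE_\theta[\xi(\xi-1)]=\sum_{k\ge1}\rE_\theta[(\xi-k)_+]
\le\rE_\theta[\xi]\,\big(\rE_\theta[\xi]+1\big).\qedhere
\]
\end{proof}

\subsection{Computation of the second moment}\label{sec:second}

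\begin{prop}\label{prop:var}
For $\theta>0$, we have
$\psi'(\theta)\,\N^\theta\big[(N-g(\theta)\sigma)^2\big]\le7g(\theta)$.
\end{prop}

\begin{proof}
We run the fragmentation of Section \ref{sec:frag} from time $\theta$. The
number of eigenvalues lost at time $s$ is
\[
B_s=N(T)-\sum_{G\in\cg_s}N(G).
\]
The process $B$ starts from $0$. When a mark $(x,s)$ appears, $B$ jumps by
$\xi(G,x)\ge0$, where $G$ is the fragment that contained $x$ just before $s$.
By \eqref{eq:sum1}, we have $\psi'(\theta)\N^\theta[N-B_s]=g(s)$, which tends
to $0$. So $B_s$ increases to $N$ a.e., and $N^2$ is the sum of the jumps of
$B^2$. Set $\xi^{(s)}=\xi(G_s,x)$. The Mecke formula for the marks gives
\begin{equation}\label{eq:mecke}
\psi'(\theta)\,\N^\theta[N^2]=\int_\theta^\infty\psi'(s)\,
\rE_\theta\Big[(\xi^{(s)})^2+2\,\xi^{(s)}B_s\Big]\,ds .
\end{equation}

We now separate $\xi^{(s)}$ from $B_s$. The variable
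\[
B'_s=N(R_s)-\sum_{G\in\cg_s,\ G\ne G_s}N(G)
\]
is a function of $R_s$, and $|B_s-B_s'|\le1$ by Lemma \ref{lem:det} (iii).
Proposition \ref{prop:tag} then yields
\[
\rE_\theta[\xi^{(s)}B_s]\le\rE_s[\xi]\,\big(\rE_\theta[B'_s]+1\big)
\le\rE_s[\xi]\,\big(\rE_\theta[B_s]+2\big).
\]
The mean of $B_s$ is given by \eqref{eq:sum2} and \eqref{eq:g}:
\begin{align*}
\rE_\theta[B_s]
&=\rE_\theta[N]-\rE_s[N]-g(s)\big(\rE_\theta[\sigma]-\rE_s[\sigma]\big)\\
&=\rE_\theta[N]-g(s)\,\rE_\theta[\sigma]-\rE_s[\xi].
\end{align*}
We bound $\rE_\theta[(\xi^{(s)})^2]=\rE_s[\xi^2]$ by Lemma \ref{lem:xi}. The
terms $\rE_s[\xi]^2$ cancel, and we are left with
\[
\rE_\theta\Big[(\xi^{(s)})^2+2\,\xi^{(s)}B_s\Big]
\le\rE_s[\xi]\,\Big(7+2\,\rE_\theta[N]-2g(s)\,\rE_\theta[\sigma]\Big).
\]
Since $\psi'(s)\rE_s[\xi]=-g'(s)$ and $g(\infty)=0$, we deduce from
\eqref{eq:mecke} that
\[
\psi'(\theta)\,\N^\theta[N^2]\le7g(\theta)+2g(\theta)\,\rE_\theta[N]
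-g(\theta)^2\,\rE_\theta[\sigma].
\]
This is the stated inequality, because
$\rE_\theta[N]=\psi'(\theta)\N^\theta[\sigma N]$ and
$\rE_\theta[\sigma]=\psi'(\theta)\N^\theta[\sigma^2]$.
\end{proof}

\subsection{Proof of Theorem \ref{th:weyl}}

By \eqref{eq:g}, we have
$\rE_\theta[\xi]=\psi'(\theta)\N^\theta[\sigma(N-g(\theta)\sigma)]$. The
Cauchy--Schwarz inequality, Proposition \ref{prop:var} and \eqref{eq:mom}
give
\[
0\le-g'(\theta)\le\sqrt{7g(\theta)\,\psi''(\theta)} .
\]
We integrate and use \eqref{eq:J}. We find that $W(\lambda)=g(0+)$ is finite,
and that
\begin{equation}\label{eq:close}
0\le\sqrt{W(\lambda)}-\sqrt{W_\theta(\lambda)}\le\frac{\sqrt7}2\,J(\theta).
\end{equation}
So $\sqrt{W_\theta}$ converges to $\sqrt W$ uniformly in $\lambda$. Each
$W_\theta$ is non-decreasing, right-continuous and vanishes at $0+$, hence so
does $W$. The measure $Q^\theta$ is infinite, so that under $\rP_\theta$
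infinitely many forests with non-zero Green operator are grafted on the
spine. Thus $N(\lambda)\to\infty$ by Lemma \ref{lem:det} (ii), and
$W(\lambda)\ge\rE_\theta[N(\lambda)/\sigma]\to\infty$.

We prove (i). By \eqref{eq:close}, we have
$W-W_\theta\le\sqrt{7W}\,J(\theta)$. With \eqref{eq:conc}, \eqref{eq:J} and
\eqref{eq:mom}, this gives
\[
\psi'(\theta)\,\N^\theta\big[(W-W_\theta)^2\sigma^2\big]
\le 28\,W\,\frac{\theta\psi''(\theta)}{\psi'(\theta)}\le28\,W .
\]
We conclude by Proposition \ref{prop:var} and the triangle inequality, since
$(\sqrt7+\sqrt{28})^2=63$.

We prove (ii). By Fatou's Lemma, (i) also holds for the left limits
$N(\lambda-)$ and $W(\lambda-)$. Set
$\Lambda_k=\inf\{\lambda;\ W(\lambda)\ge k^3\}$. We only consider those $k$
for which $\Lambda_k<\Lambda_{k+1}$. For them,
\[
k^3\le W(\Lambda_k)\le W(\Lambda_{k+1}-)\le(k+1)^3 .
\]
By (i), the set where $|N-\sigma W|$ exceeds $k^{2+\varepsilon}$ at
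$\Lambda_k$ or at $\Lambda_{k+1}-$ has $\N^\theta$-measure
$O(k^{-1-2\varepsilon})$. By the Borel--Cantelli Lemma, a.e.\ this happens
for finitely many $k$ only. The functions $N$ and $W$ are monotone, and $W$
varies by $O(k^2)$ on $[\Lambda_k,\Lambda_{k+1})$. So
$N-\sigma W=O(k^{2+\varepsilon})$ on this interval. Since $\N^\theta$ and
$\N$ have the same null sets, the proof is complete. \qed

\section{Computation of the Weyl function}\label{sec:W}

The function $W$ is determined by its transform
\[
\Omega(z)=\int_{(0,\infty)}\log\left(1+\frac z\lambda\right)dW(\lambda)
=\int_0^\infty\frac{z\,W(\lambda)}{\lambda(\lambda+z)}\,d\lambda,\qquad z>0,
\]
since $\Omega'$ is the Stieltjes transform of $dW$.

\begin{theo}\label{th:W}
Let $z>0$. There is a unique non-negative concave function $\phi$, continuous
on $[0,\infty)$ and of class $C^2$ on $(0,\infty)$, such that
\begin{equation}\label{eq:ode}
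u\,\phi''(u)=\psi(\phi(u))-zu\quad\text{for }u>0,\qquad\phi(0)=0 .
\end{equation}
We have $\Omega(z)=\phi'(0)$, and
\begin{equation}\label{eq:bounds}
\tfrac12V(z)\le V(z/2)\le\Omega(z)\le V(2z)\le2V(z).
\end{equation}
\end{theo}

For $\alpha\in(1,2]$, let $p_\alpha$ be the slope at $0$ of the solution of
\eqref{eq:ode} for $\psi(\theta)=\theta^\alpha$ and $z=1$. We set
\[
\gamma=\frac\alpha{2\alpha-1},\qquad
c_\alpha=\frac{\sin(\pi\gamma)}\pi\,p_\alpha .
\]
By \eqref{eq:bounds}, we have $2^{-\gamma}\le p_\alpha\le2^\gamma$.

\begin{cor}\label{cor:rv}
If $\psi$ is regularly varying at infinity with index $\alpha\in(1,2]$, then
$\N$-a.e.\ $N(\lambda)\sim c_\alpha\,\sigma\,V(\lambda)$. If
$\psi(\theta)=\theta^\alpha$, then $W(\lambda)=c_\alpha\lambda^\gamma$ for
all $\lambda>0$.
\end{cor}

\begin{proof}
Let $\phi$ solve \eqref{eq:ode}, and set
$\tilde\phi_z(v)=\phi(\theta_zv/V(z))/\theta_z$. Since $V(z)^2=z\theta_z$, we
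have
\[
v\,\tilde\phi_z''(v)
=\frac{\psi(\theta_z\tilde\phi_z(v))}{\psi(\theta_z)}-v,\qquad
\tilde\phi_z'(0)=\frac{\Omega(z)}{V(z)}\in[\tfrac12,2],\qquad
-1\le\tilde\phi_z''\le0 .
\]
So the family $(\tilde\phi_z)$ is relatively compact for the $C^1$
convergence on compact subsets of $[0,\infty)$. As $z\to\infty$, the ratio
$\psi(\theta_zy)/\psi(\theta_z)$ converges to $y^\alpha$, locally uniformly
in $y\ge0$. Any limit point therefore solves the equation that defines
$p_\alpha$. By uniqueness, $\Omega(z)\sim p_\alpha V(z)$.

The function $V$ is regularly varying with index $\gamma\in(0,1)$, and
$\Omega$ is concave. Hence
\[
\int\frac{dW(\lambda)}{\lambda+z}=\Omega'(z)\sim\frac{\gamma p_\alpha V(z)}z .
\]
Karamata's Tauberian theorem for Stieltjes transforms \cite[Theorem
1.7.4]{bgt} gives
$W\sim\gamma p_\alpha V/(\Gamma(1-\gamma)\Gamma(1+\gamma))=c_\alpha V$. We
conclude with Theorem \ref{th:weyl}. If $\psi(\theta)=\theta^\alpha$, then
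$\tilde\phi_z$ does not depend on $z$. So $\Omega(z)=p_\alpha z^\gamma$, which
is the transform of $c_\alpha\lambda^\gamma$.
\end{proof}

We now fix $z>0$ and prove Theorem \ref{th:W} in three steps.

\subsection{The conductance along the spine}

For a tree $T$, we set
\[
L(T)=\log\det(I+zK)=\int_0^\infty\frac{z\,N(\lambda)}{\lambda(\lambda+z)}\,
d\lambda,\qquad
\cc(T)=z\,\langle\ind,(I+zK)^{-1}\ind\rangle .
\]
One can think of $\cc$ as the conductance between the root and the ground,
when the tree leaks at rate $z\,\bm(dx)$. Both functionals are additive, and
\begin{equation}\label{eq:LC}
0\le L\le z\Tr K,\qquad z\sigma\,(1-z\Tr K)\le\cc\le z\sigma .
\end{equation}

\begin{lem}\label{lem:riccati}
In the spinal construction, set $\cc_t=\cc(T^t)$. A.s., for all $t\geq 0$,
\[
\cc_t=\sum_{t_i\le t}\cc(F_i)-\int_0^t\cc_r^2\,dr,\qquad
L(T^t)=\sum_{t_i\le t}L(F_i)+\int_0^t\cc_r\,dr .
\]
\end{lem}

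\begin{proof}
Adding a massless segment of length $t$ under the root of a tree changes $K$
into $K+t\,\ind\otimes\ind$. By the formulas for perturbations of rank one,
$\cc$ becomes $\cc/(1+t\cc)$ and $L$ increases by $\log(1+t\cc)$. With
additivity, this proves the Lemma when there are finitely many forests.

In general, we keep only the $n$ heaviest forests in $[0,t]$. For $r\le t$,
this replaces $K_{T^r}$ by its compression to a subspace, and these subspaces
increase to the whole space. So the compressions converge in trace norm, and
the corresponding values of $\cc$ and $L$ converge. We pass to the limit in
the integrals by dominated convergence, using $\cc_r\le z\sigma(T^t)$.
\end{proof}

\begin{prop}\label{prop:thouless}
We have $\Omega(z)=\N[\cc]$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:deriv} and \ref{lem:riccati}, and since $\zeta$ is
exponential with parameter $\psi'(\theta)$, we have
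\[
\frac d{d\theta}\Big(\psi'(\theta)\N^\theta[L]\Big)
=-\psi'(\theta)\,\rE_\theta\Big[\int_0^\zeta\cc_r\,dr\Big]
=-\rE_\theta[\cc]=\frac d{d\theta}\N^\theta[\cc].
\]
By \eqref{eq:LC} and \eqref{eq:mom}, both $\psi'(\theta)\N^\theta[L]$ and
$\N^\theta[\cc]$ are at most $z/\psi'(\theta)$. They vanish at infinity, so
they are equal. This reads
\[
\int_0^\infty\frac{z\,W_\theta(\lambda)}{\lambda(\lambda+z)}\,d\lambda
=\N^\theta[\cc].
\]
We let $\theta\downarrow0$ and use monotone convergence.
\end{proof}

\subsection{The differential equation}

\begin{prop}\label{prop:ode}
The function $\phi(u)=\N[1-\expp{-u\cc}]$ solves \eqref{eq:ode}.
\end{prop}

\begin{proof}
Since $\cc\le z\sigma$, we have $\phi(u)\le\psi^{-1}(zu)$. So $\phi$ is
finite, concave, continuous on $[0,\infty)$ and smooth on $(0,\infty)$. For
$\theta,u>0$, we set
\[
\Phi(\theta,u)=\N\left[1-\expp{-\psi(\theta)\sigma-u\cc}\right]
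=\theta+\N^\theta\left[1-\expp{-u\cc}\right].
\]
Then $\partial_\theta\Phi=\rE_\theta[\expp{-u\cc}]$. By additivity of $\cc$,
we also have $Q^\theta[1-\expp{-u\cc}]=\psi'(\Phi)-\psi'(\theta)$. Lemma
\ref{lem:riccati} and the compensation formula give
\[
\rE_\theta\left[\expp{-u\cc_t}\right]=1+\int_0^t
\rE_\theta\left[\big(u\,\cc_r^2-\psi'(\Phi)+\psi'(\theta)\big)
\expp{-u\cc_r}\right]dr .
\]
Integrating against the law of $\zeta$, we get
$u\,\partial_u^2\partial_\theta\Phi
=\psi'(\Phi)\,\partial_\theta\Phi-\psi'(\theta)$. In other words,
\begin{equation}\label{eq:const}
u\,\partial_u^2\Phi-\psi(\Phi)+\psi(\theta)
\end{equation}
does not depend on $\theta$.

We compute its limit as $\theta\to\infty$. First,
$|\partial^2_u\Phi|\le z^2\N^\theta[\sigma^2]\to0$. Next,
$\delta=\Phi-\theta$ lies in $[0,zu/\psi'(\theta)]$, so that
\[
0\le\psi(\Phi)-\psi(\theta)-\psi'(\theta)\delta
\le\tfrac12\psi''(\theta)\delta^2\longrightarrow0 .
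\]
Finally, \eqref{eq:LC} and \eqref{eq:mom} give
\[
0\le zu-\psi'(\theta)\delta\le uz^2\,\rE_\theta[\Tr K]
+\tfrac12u^2z^2\,\rE_\theta[\sigma]\longrightarrow0 .
\]
Hence \eqref{eq:const} is equal to $-zu$. We let $\theta\downarrow0$. Then
$\Phi\to\phi$, and
$\partial_u^2\Phi=-\N^\theta[\cc^2\expp{-u\cc}]\to\phi''$ by monotone
convergence.
\end{proof}

\subsection{Proof of Theorem \ref{th:W}}

Existence and the formula $\Omega(z)=\N[\cc]=\phi'(0)$ follow from
Propositions \ref{prop:thouless} and \ref{prop:ode}. Any non-negative concave
solution of \eqref{eq:ode} satisfies
\begin{equation}\label{eq:apriori}
-z\le\phi''\le0,\qquad\phi(u)\le\psi^{-1}(zu).
\end{equation}
In particular $\phi(u)=o(u)$ at infinity. Let $D$ be the difference of two
such solutions. As $\psi$ is increasing, $D$ is convex on each connected
component of $\{D>0\}$, and it vanishes at the left end of this component.
Such a component would thus be unbounded, with $D$ growing at least linearly
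on it. This is impossible, so $D\le0$. By symmetry $D=0$.

It remains to prove \eqref{eq:bounds}. By \eqref{eq:apriori}, $p=\phi'(0)$ is
finite, and it is positive because $0$ is not a solution. We have
$pu-zu^2/2\le\phi(u)\le pu$. Taking $u=p/z$, we get from \eqref{eq:apriori}
\[
\frac{p^2}{2z}\le\psi^{-1}(p).
\]
On the other hand, $\phi$ is non-decreasing and $v\mapsto\psi(pv)/v$ is
non-decreasing. Therefore
\[
0\le\phi'(u)=p-zu+\int_0^u\frac{\psi(\phi(v))}v\,dv\le p-zu+\psi(pu).
\]
Taking $u=2p/z$, we get $\psi^{-1}(p)\le2p^2/z$. Thus $p^2/\psi^{-1}(p)$ lies
in $[z/2,2z]$, that is $V(z/2)\le p\le V(2z)$. The outer inequalities in
\eqref{eq:bounds} come from \eqref{eq:V}. \qed

\section{Spectral dimensions and compactness}\label{sec:dim}

\subsection{The order of the Weyl function}

We consider the following condition:
\begin{equation}\label{eq:H}
\liminf_{\theta\to\infty}\frac{\psi(M\theta)}{M\psi(\theta)}>1
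\quad\text{for some }M>1 .
\end{equation}

\begin{cor}\label{cor:order}
We always have $W\le3V$. We have
$\liminf_{\lambda\to\infty}W(\lambda)/V(\lambda)>0$ if and only if
\eqref{eq:H} holds.
\end{cor}

\begin{proof}
The first claim follows from $W(z)\log2\le\Omega(z)\le2V(z)$. The function
$U(\lambda)=V(\lambda)/\lambda=\theta_\lambda/\psi(\theta_\lambda)$ is
non-increasing. By \eqref{eq:V}, we have
$M^{1/3}\le\theta_{M\lambda}/\theta_\lambda\le M$. So \eqref{eq:H} is
equivalent to
\begin{equation}\label{eq:H2}
\limsup_{\lambda\to\infty}\frac{U(M\lambda)}{U(\lambda)}<1
\quad\text{for some }M>1 .
\end{equation}
If $W\ge cV$ near infinity, with $c>0$, then for large $z$ and all $M>1$,
\[
2U(z)\ge\frac{\Omega(z)}z\ge\frac c2\int_z^{Mz}U(\lambda)\,
\frac{d\lambda}\lambda\ge\frac c2\,U(Mz)\log M .
\]
This gives \eqref{eq:H2}.

For the converse, we split the integral that defines $\Omega(z)$ at $z/M$ and
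$Mz$. Using $W\le3V$, \eqref{eq:V} and \eqref{eq:bounds}, we get
\begin{equation}\label{eq:split}
\frac12V(z)\le\frac92M^{-2/3}V(z)+2W(Mz)\log M
+3z\int_{Mz}^\infty U(\lambda)\,\frac{d\lambda}\lambda .
\end{equation}
Under \eqref{eq:H2}, there are $C,\delta>0$ such that
$U(\lambda)\le C(z/\lambda)^\delta U(z)$ for large $z$ and $\lambda\ge z$. So
the last term is at most $3C\delta^{-1}M^{-\delta}V(z)$. For $M$ large and
fixed, we obtain $8W(Mz)\log M\ge V(z)\ge V(Mz)/M$.
\end{proof}

When \eqref{eq:H} fails, $W$ is still determined by Theorem \ref{th:W}, but
we do not have an equivalent in closed form. The following bound can then be
much smaller than $V$.

\begin{prop}\label{prop:upper}
For $\lambda>0$, we have $W(\lambda)\le8\,J(\theta_\lambda)^2$.
\end{prop}

\begin{proof}
Take $\theta=\theta_\lambda$, so that $\lambda\le\theta\psi'(\theta)^2$. From
$N\le\lambda^2\Tr K^2$ and \eqref{eq:mom}, we get
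\[
W_\theta(\lambda)\le\frac{2\lambda^2\psi''(\theta)}{\psi'(\theta)^4}
\le2\theta^2\psi''(\theta)\le2J(\theta)^2 .
\]
We conclude with \eqref{eq:close}, since $(\sqrt2+\sqrt7/2)^2\le8$.
\end{proof}

\subsection{Spectral dimensions}

Let $\ua\le\oa$ be the lower and upper limits of
$\log\psi(\theta)/\log\theta$ at infinity. They lie in $[1,2]$. When $\ua>1$,
the tree has Hausdorff dimension $d_H=\oa/(\oa-1)$ and packing dimension
$d_P=\ua/(\ua-1)$, see \cite[Theorem 5.5]{dlg05}. We denote by
$\underline d_S\le\overline d_S$ the lower and upper limits of
$2\log N(\lambda)/\log\lambda$.

\begin{cor}\label{cor:dim}
For every $\psi$, we have $\N$-a.e.
\[
\overline d_S=\frac{2\ua}{2\ua-1},\qquad
\underline d_S\le\frac{2\oa}{2\oa-1}.
\]
When $\ua>1$, the right-hand sides are $2d_P/(d_P+1)$ and $2d_H/(d_H+1)$. The
inequality is an equality if \eqref{eq:H} holds, or if $\ua=\oa>1$.
\end{cor}

\begin{proof}
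By Theorem \ref{th:weyl}, we may replace $N$ by $W$. We have
\[
\frac{\log V(\lambda)}{\log\lambda}=\frac a{2a-1}
\quad\text{with}\quad a=\frac{\log\psi(\theta_\lambda)}{\log\theta_\lambda}.
\]
So the two right-hand sides are the upper and lower limits of
$2\log V(\lambda)/\log\lambda$, and $W\le3V$ gives both upper bounds. If
$W(\lambda)=O(\lambda^c)$ with $c\in(0,1)$, then $\Omega(z)=O(z^c)$, and thus
$V(z)=O(z^c)$. This gives the value of $\overline d_S$.

Under \eqref{eq:H}, the equality follows from Corollary \ref{cor:order}. If
$\ua=\oa>1$, then $V(z)=z^{\gamma+o(1)}$ for some $\gamma<1$. We take
$M=z^\varepsilon$ in \eqref{eq:split}. The first and last terms on the right
are $o(V(z))$. Hence $W(z^{1+\varepsilon})\ge z^{\gamma+o(1)}$, and
$\varepsilon>0$ is arbitrary.
\end{proof}

The bound $2d_H/(d_H+1)$ is at least $4/3$. The next result shows that it can
be far from the truth.

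\begin{prop}\label{prop:ex}
Let $d\in(2,\infty)$ and $\varepsilon>0$. There is a critical branching
mechanism whose Lévy tree is compact, with $d_H=d$, $d_P<\infty$ and
$\underline d_S<\varepsilon$, $\N$-a.e.
\end{prop}

\begin{proof}
Let $a=d/(d-1)\in(1,2)$, $b\ge2$ and $y_k=2^{b^k}$. We take
\[
\alpha_0=\beta=0,\qquad\pi=\sum_{k\ge1}y_k^a\,\delta_{1/y_k}.
\]
Then $\int r^2\pi(dr)<\infty$ and $\int r\,\pi(dr)=\infty$. Up to constants
that do not depend on $k$, we have for $\theta\in[y_k,y_{k+1}]$
\[
\psi(\theta)\asymp\theta\,y_k^{a-1}+\theta^2y_{k+1}^{a-2}.
\]
Both terms are at most $\theta^a$, with equality for the first one at
$\theta=y_k$. The first one is also at least $\theta^{1+(a-1)/b}$. Hence
$\oa=a$ and $\ua>1$. So the tree is compact, $d_H=d$ and $d_P<\infty$.

Since $\psi''(s)=\sum_jy_j^{a-2}\expp{-s/y_j}$, we have
\[
J(\theta)\le\sum_jy_j^{a/2-1}\min(2y_j,\theta)
\le C\left(y_k^{a/2}+\theta\,y_{k+1}^{a/2-1}\right)
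\]
for a constant $C$ and all $k$. We choose $\theta=y_{k+1}^{1-a/2}$ and
$\lambda=\psi(\theta)^2/\theta$. For large $k$, we have
$\lambda\ge\theta=y_k^{b(1-a/2)}$, while Proposition \ref{prop:upper} gives
$W(\lambda)=O(y_k^a)$. Therefore $\underline d_S\le4a/(b(2-a))$, which is
less than $\varepsilon$ for large $b$.
\end{proof}

\subsection{A criterion for compactness}

The series $\sum_j1/\lambda_j=\Tr K$ converges for every Lévy tree. One more
logarithm detects compactness.

\begin{cor}\label{cor:compact}
The series $\sum_j\lambda_j^{-1}\log\lambda_j$ converges $\N$-a.e.\ if
$\int^\infty d\theta/\psi(\theta)<\infty$, and it diverges $\N$-a.e.\
otherwise.
\end{cor}

\begin{proof}
By Fubini's Theorem, the series converges if and only if
$\int^\infty N(\lambda)\lambda^{-2}\log\lambda\,d\lambda$ does. By Theorem
\ref{th:weyl}, we may replace $N$ by $W$. We have
\[
\int_1^\infty\frac{\Omega(z)}{z^2}\,dz
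=\int_0^\infty W(\lambda)\,\frac{\log(1+\lambda)}{\lambda^2}\,d\lambda ,
\]
and the last integral converges at $0$ because $\Omega(1)<\infty$. By
\eqref{eq:bounds}, the series thus converges if and only if
\[
\int^\infty\frac{V(z)}{z^2}\,dz
=\int^\infty\frac{\theta_z}{\psi(\theta_z)}\,\frac{dz}z<\infty .
\]
By \eqref{eq:V}, $dz/z$ is comparable to $d\theta_z/\theta_z$. So this is
Grey's condition.
\end{proof}

\end{document}
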